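\documentclass[10pt]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\K}{\mathrm{K}}
\newcommand{\C}{\mathrm{cap}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbf{R}}
\title[Small Balls and Chung's Test]{Capacities of Small Balls,\\
and Both Halves of Chung's Test in Wiener Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Khoshnevisan, Levin, and M\'endez-Hern\'andez found the quasi-sure
lower functions of linear Brownian motion, and estimated the capacity
of a small ball up to a constant factor. We extend their test to every
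norm on $\R^d$ and every analytic set of parameters, and sharpen their
estimate to an asymptotic equality. We also give an integral test for
the opposite property, that quasi-every path falls below a given
envelope infinitely often. For instance, when $d=1$, quasi-every $f$
satisfies
\[
 \sup_{[0,t]}|f|^2<\frac{\pi^2t}{8(\ln\ln t+2\ln\ln\ln t-\ln\beta)}
 \quad\text{for arbitrarily large }t
\]
if and only if $\beta\ge3\pi/4$. Almost every $f$ does so for all
$\beta>0$.
\end{abstract}
\maketitle

\section{Introduction}

Fix $d\ge1$ and a norm $\|\cdot\|$ on $\R^d$, with open unit ball $D$.
Let $\mu$ be the Wiener measure on $C(\R_+;\R^d)$, which carries the
locally uniform topology. Put
\[
 f^*(t):=\sup_{u\in[0,t]}\|f(u)\|,\qquad f^*:=f^*(1).
\]
For an open set $O$, let $\lambda(O)$ be the bottom of the Dirichlet
spectrum of $-\frac12\Delta$ in $O$. Write $\lambda:=\lambda(D)$, let
$\phi$ be the corresponding positive eigenfunction of unit $L^2$-norm,
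and set $\kappa:=\phi(0)\int_D\phi$. For the absolute value on $\R$
we have $\lambda=\pi^2/8$ and $\kappa=4/\pi$.

Let $B$ be an $\R^d$-valued Brownian sheet on a complete probability
space. The \emph{Ornstein--Uhlenbeck process} on Wiener space is
\[
 U_s(t):=e^{-s/2}B(e^s,t).
\]
Khoshnevisan, Levin, and M\'endez-Hern\'andez (2008), cited below as
KLM, attach to a set $G\subseteq\R_+$ the \emph{relative capacity}
\[
 \C_G(\Lambda):=\int_0^\infty
 \P\{U_s\in\Lambda\text{ for some }s\in G\cap[0,x]\}\,e^{-x}\,dx.
\]
An event holds \emph{quasi-surely} [q.s.] when its complement is
$\C_{\R_+}$-null.

Throughout, $H:[1,\infty)\to(0,1]$ is nonincreasing, and
\[
 \LL(H):=\Big\{f:\ \liminf_{t\to\infty}
 \big[f^*(t)-H(t)\sqrt t\,\big]>0\Big\}.
\]
Let $\K_G(\e)$ be the largest cardinality of a subset of $G$ whose
points are at least $\e$ apart, and define
\[
 \Phi_G(r):=r^{-2}\K_G(r^6)e^{-\lambda/r^2},\qquad
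 \psi_H(G):=\int_1^\infty\Phi_G(H(t))\,\frac{dt}t.
\]

The test of K.~L.~Chung (1948), for $d=1$, has two halves. If
$\psi_H(\{0\})$ is finite then $\LL(H)$ holds a.s., and otherwise
its complement holds a.s. Since an event and its complement can both
have positive capacity, the two halves pose different quasi-sure
problems. KLM solved the first one for $d=1$, following the work of
T.~S.~Mountford (1992) on upper functions. We begin by showing that
their answer, including the exponent $6$, depends neither on the
dimension nor on the smoothness or curvature of $D$.

\begin{theorem}\label{thm:first}
Let $G\subseteq\R_+$ be analytic. If $G$ can be covered by countably
many compact sets $G_n$ with $\psi_H(G_n)<\infty$, then
$\C_G(\LL(H)^\complement)=0$. Otherwise, almost surely
$U_s\notin\LL(H)$ for some $s\in G$.
\end{theorem}

Theorem 1.1 in the arXiv version of KLM asks that $G$ be \emph{equal}
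to a countable union of closed sets. When $G$ is not an $F_\s$ set,
this has to be replaced by a covering, even if $d=1$.

\begin{corollary}\label{cor:first}
$\LL(H)$ holds q.s.\ if and only if
$\int_1^\infty H^{-8}(t)e^{-\lambda/H^2(t)}\,dt/t<\infty$.
\end{corollary}

Now consider the second half: When is $\LL(H)$ itself of zero
capacity? KLM note that Chung's law of the iterated logarithm holds
q.s. This covers $\lambda/H^2(t)=c\ln\ln t$ with $c<1$ and $d=1$, and
we know of no finer result. Define
\[
 I_H(t):=\kappa\lambda\int_1^t\frac{e^{-\lambda/H^2(u)}}{uH^2(u)}\,du,
 \qquad
 k_H(\delta):=\exp\Big\{I_H\big(\exp\exp(\delta^{-1/3})\big)\Big\},
\]
and $k_H(0):=\exp I_H(\infty)$. Chung's test asks only whether $I_H$
diverges. The quasi-sure answer depends on how fast it does.

\begin{theorem}\label{thm:second}
Suppose that
\begin{equation}\label{eq:hyp}
 \lambda/H^2(t)\ge\ln\ln t+2\ln\ln\ln t-O(1)\qquad(t\to\infty),
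\end{equation}
and let $G\subseteq\R_+$ be Borel.
\begin{enumerate}
\item $\LL(H)^\complement$ holds q.s.\ if and only if
 $\int_0^1k_H(\delta)\,d\delta=\infty$.
\item If $\iint k_H(|s-s'|)\,\nu(ds)\,\nu(ds')<\infty$ for some
 probability measure $\nu$ on $G$, then almost surely
 $U_s\in\LL(H)$ for some $s\in G$.
\item If $G$ has zero Hausdorff measure in the gauge $1/k_H$, then
 $\C_G(\LL(H))=0$.
\end{enumerate}
\end{theorem}

The transition takes place inside the class \eqref{eq:hyp}. For
$\beta>0$, let $H_\beta$ satisfy
\[
 \lambda/H_\beta^2(t)=\ln\ln t+2\ln\ln\ln t-\ln\beta
 \quad\text{for all large }t.
\]

\begin{corollary}\label{cor:second}
$\LL(H_\beta)^\complement$ holds a.s.\ for all $\beta>0$. It holds
q.s.\ if and only if $\beta\ge3/\kappa$. For Borel sets
$G\subseteq\R_+$,
\begin{align*}
 \dim_{\mathscr H}G>\kappa\beta/3\ &\Longrightarrow\
 \C_G(\LL(H_\beta))>0,\\
 \dim_{\mathscr H}G<\kappa\beta/3\ &\Longrightarrow\
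 \C_G(\LL(H_\beta))=0.
\end{align*}
\end{corollary}

Thus Hausdorff dimension governs the second half of the test, whereas
KLM found packing dimension in the first. Theorem~\ref{thm:second} is
modeled on the criteria of L.~A.~Shepp (1972) and J.-P.~Kahane (1990)
for covering by random arcs, and part (2) uses the second-moment
method of that subject. Our random sets are not arcs, and for the
converse we construct test functions of small Dirichlet energy.

Our third result concerns the capacity of a small ball. This was
studied by Khoshnevisan and Shi (1998), and KLM found its order of
magnitude for $d=1$. Theorem~\ref{thm:cap} gives exact asymptotics,
uniformly in $G$. In particular, for some $\hh\in(0,\infty)$,
\begin{equation}\label{eq:capR}
 \C_{\R_+}\{f^*\le r\}\sim\hh\kappa\,r^{-6}e^{-\lambda/r^2}
 \qquad(r\to0).
\end{equation}
We describe $\hh$ through a Brownian sheet, but have no closed form
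for it. We also leave open whether the condition in
Theorem~\ref{thm:second}(2) is necessary for every $G$.

The letter $a$ stands for a positive finite constant that can vary
between occurrences. It may depend on the norm, on $H$, and on a
number $L$ such that the parameters $s$ in question lie in $[0,L]$.
We write $\asymp$ for equality up to such factors, and $|\cdot|$ for
the Euclidean norm.

\section{Brownian Sheet, and the Capacity of a Small Ball}

Let $\s(r):=\mu\{f^*\le r\}$. The eigenfunction expansion of the heat
kernel of $D$ shows that $\s$ is continuous and
\begin{equation}\label{eq:sigma}
 \s(r)=\kappa e^{-\lambda/r^2}\big(1+O(e^{-1/(ar^2)})\big)
 \qquad(r\to0).
\end{equation}
Hence, for all $r>0$ and $\theta\ge0$,
\begin{equation}\label{eq:shift}
 \s(r)\asymp e^{-\lambda/r^2},\qquad
 \s(r+\theta r^3)\le ae^{2\lambda\theta}\s(r).
\end{equation}
We will use the inequality of Anderson (1955): Translation cannot
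increase the centered Gaussian measure of a symmetric convex set.

The process $\{U_s\}_{s\in\R}$ is stationary, reversible, and strong
Markov. Its semigroup, self-adjoint on $L^2(\mu)$, is
\begin{equation}\label{eq:mehler}
 P_sg(f)=\E\,g\big(e^{-s/2}f+\sqrt{1-e^{-s}}\,V\big),
\end{equation}
where $V$ is a Brownian motion.

For a finite nonempty set $Y\subset\R^d$ define
\[
 \Gamma(Y):=\lim_{\e\downarrow0}\frac1\e\bigg[
 \lambda\Big(\bigcap_{y\in Y}(D-\e y)\Big)-\lambda\bigg].
\]
Brascamp and Lieb (1976) proved that
$\lambda((1-u)O+uO')\le(1-u)\lambda(O)+u\lambda(O')$ for bounded
convex domains $O,O'$ and $u\in[0,1]$. So the bracket is a
nonnegative convex function of small $\e$, and the limit exists in
$[0,\infty)$. For the absolute value on $\R$,
$\Gamma(Y)=\frac{\pi^2}8\operatorname{diam}Y$.

Let $W$ be an $\R^d$-valued Brownian sheet. For finite
$F\subset\R_+$ put
\[
 \cc(F):=\sum_{\varnothing\ne J\subseteq F}(-1)^{\#J+1}\,
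 \E\exp\Big(-\int_0^1\Gamma\big(\{W(s,u):s\in J\}\big)\,du\Big).
\]
For compact $G$, let $\cc(G)$ be the supremum of $\cc(F)$ over finite
$F\subseteq G$. The two definitions agree on finite sets, where
$\cc$ is monotone by Lemma~\ref{lem:local} below.

\begin{theorem}\label{thm:cap}
Fix $L\ge1$. As $r\to0$, uniformly over compact $G\subseteq[0,L]$,
\[
 \P\Big\{\min_{s\in G}U_s^*\le r\Big\}
 =(1+o(1))\,\cc(r^{-6}G)\,\kappa e^{-\lambda/r^2}.
\]
Moreover, $\cc(G)\asymp\K_G(1)$ over all compact $G\subset\R_+$, the
limit $\hh:=\lim_{S\to\infty}\cc([0,S])/S$ exists in $(0,\infty)$,
and \eqref{eq:capR} holds.
\end{theorem}

The proof starts from a geometric fact.

\begin{lemma}\label{lem:eigen}
There exists $b>0$ such that
$\lambda((D-h)\cap(D+h))\ge\lambda+b|h|$ for all $h\in\R^d$.
\end{lemma}

\begin{proof}
Let $h\ne0$, $w:=h/|h|$, $R:=\sup_{x\in D}|x|$, and
$O:=(D-h)\cap(D+h)$. Define $Ax:=x+(x\cdot w)h/R$. If $x\in O$, then
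$x\in D$ and $Ax$ lies between $x-h$ and $x+h$. Thus $AO\subseteq D$,
and every $u\in C_c^\infty(O)$ equals $v\circ A$ for some
$v\in C_c^\infty(D)$. A change of variables gives
\[
 \frac{\int|\nabla u|^2}{2\int u^2}
 =\frac{\int|\nabla v|^2+[(1+|h|/R)^2-1]\int(\partial_wv)^2}{2\int v^2}
 \ge\lambda+\frac{|h|}R\Big(\frac\pi{2R}\Big)^2,
\]
by the Poincar\'e inequality on lines parallel to $w$.
\end{proof}

For $d=1$ the next estimate is due to Lifshits and Shi (2003,
Proposition 2.1), and it is the input on which KLM rely.

\begin{proposition}\label{pr:corr}
For all $r>0$ and $s\ge0$,
\[
 \P\{U_0^*\le r,\ U_s^*\le r\}
 \le a\s(r)\exp\Big(-\frac{(s\wedge1)^{1/3}}{ar^2}\Big).
\]
\end{proposition}

\begin{proof}
By the spectral theorem the left side is nonincreasing in $s$. So we
may assume that $s>0$ is small, and also that $T:=r^{-2}\ge1$.
Define $\alpha\in(0,\pi/4)$ by $\cos2\alpha=e^{-s/2}$, so that
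$\sin^2\alpha\asymp s$. By scaling, the left side is the probability
that a Brownian motion $(X,V)$ in $\R^{2d}$ stays, until time $T$, in
\[
 \Omega:=\{(x,v):\ x\in D,\ x\cos2\alpha+v\sin2\alpha\in D\}.
\]
In the orthogonal coordinates $y=x\cos\alpha+v\sin\alpha$ and
$z=v\cos\alpha-x\sin\alpha$, this set is
$\{y\cos\alpha\pm z\sin\alpha\in D\}$. By Lemma~\ref{lem:eigen}, its
section at $z$ has principal eigenvalue at least
$(\lambda+b|z|\sin\alpha)\cos^2\alpha$. By scaling, the bottom of the
spectrum of $-\frac12\Delta+\e|z|$ on $\R^d$ is $b'\e^{2/3}$, with
$b'>0$. Bound the Dirichlet integral first in $y$ and then in $z$ to
find that, for small $s$,
\[
 \lambda(\Omega)\ge\lambda\cos^2\alpha
 +b'(b\sin\alpha\cos^2\alpha)^{2/3}\ge\lambda+s^{1/3}/a.
\]

Let $q_t$ be the density at time $t$ of $(X,V)$ killed on leaving
$\Omega$, and let $\zeta:=s^{1/3}T$. Since
$\Omega\subset D\times\R^d$, we have
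$\|q_{T/2}\|_2^2\le ae^{-\lambda T}T^{-d/2}$. Therefore
\[
 \|q_T\|_2\le e^{-\lambda(\Omega)T/2}\|q_{T/2}\|_2
 \le aT^{-d/4}e^{-\lambda T-\zeta/a}.
\]
By the Cauchy--Schwarz inequality, the integral of $q_T$ over
$D\times\{|v|^2\le\zeta T\}$ is at most
$a\zeta^{d/4}e^{-\lambda T-\zeta/a}$. Because $X$ and $V$ are
independent, the rest of the integral is at most
$\s(r)\P\{|V(1)|^2>\zeta\}\le a\s(r)e^{-\zeta/4}$.
Add the two bounds.
\end{proof}

The following lemma adapts the argument behind the upper bound of KLM.

\begin{lemma}\label{lem:markov}
Let $G$ be compact and $F$ finite, and suppose that $F$ meets
$[s,s+\eta r^6]$ for every $s\in G$. If $\theta>0$ and the event $E$
is determined by $\{U_s:s\le\min G\}$, then
\[
 \s(\theta/\sqrt\eta)\,\P\Big(E\cap\Big\{\min_GU^*_s\le r\Big\}\Big)
 \le\P\Big(E\cap\Big\{\min_FU^*_s\le r+\theta r^3\Big\}\Big).
\]
\end{lemma}

\begin{proof}
Let $\tau$ be the first $s\in G$ with $U_s^*\le r$, and $\tau'$ the
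first point of $F\cap[\tau,\infty)$. By \eqref{eq:mehler} and the
strong Markov property, $U_{\tau'}^*\le r+\sqrt\eta\,r^3V^*$ on
$\{\tau<\infty\}$, where $V$ is a Brownian motion independent of the
past at $\tau$.
\end{proof}

\begin{proposition}\label{pr:rough}
For $r\in(0,2]$ and compact $G\subseteq[0,L]$,
\[
 \P\Big\{\min_GU_s^*\le r\Big\}\asymp\K_G(r^6)\s(r).
\]
\end{proposition}

\begin{proof}
Cover $G$ by $2\K_G(r^6)$ intervals of length $r^6$. To each of them
apply Lemma~\ref{lem:markov}, with $\eta=\theta=1$ and $F$ the right
endpoint. The upper bound follows from \eqref{eq:shift}.
Next, take $\K_G(r^6)$ points of $G$ that are $r^6$-separated, and
let $N$ count those with $U_s^*\le r$. Proposition~\ref{pr:corr}
gives $\E N^2\le a\,\E N\sum_{j\ge0}\exp(-j^{1/3}/a)$. The lower
bound follows from $\P\{N>0\}\ge(\E N)^2/\E N^2$.
\end{proof}

\begin{lemma}\label{lem:local}
Fix $S$, $k$, and $\theta$. Uniformly over sets $F\subset[0,S]$ with
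at most $k$ points,
\[
 \frac1{\s(r)}\P\Big\{\min_{s\in r^6F}U_s^*\le r+\theta r^3\Big\}
 \to e^{2\lambda\theta}\cc(F)\qquad(r\to0).
\]
\end{lemma}

\begin{proof}
Let $T:=r^{-2}$. For finite nonempty $Y\subset\R^d$ consider
\[
 D_T=D_T(Y,\theta):=\{x:\ \|x+y/T\|<1+\theta/T\text{ for all }y\in Y\}.
\]
By scaling, $T(\lambda(D_T)-\lambda)\to\Gamma(Y)-2\lambda\theta$.
If every point of $Y'$ is within $\|\cdot\|$-distance $\eta$ of $Y$,
then $D_T(Y,0)\subseteq D_T(Y',\eta)$. Hence $\Gamma$ is Lipschitz
for the Hausdorff metric.

The domain $D_T$ lies between $(1-a/T)D$ and $(1+a/T)D$. This has
three consequences. First, its second eigenvalue tends to that of
$D$, which exceeds $\lambda$. Second, its ground state tends to
$\phi$ in $L^2(\R^d)$. Indeed, the ground state of $(1-a/T)D$ is a
test function on $D_T$ whose Rayleigh quotient tends to $\lambda$,
and the spectral gap of $D_T$ is bounded below. Third, its heat
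kernel at time one, started at $0$, tends in $L^2$ to that of $D$.
By the first two facts, the killed semigroup $Q^T$ of $D_T$ satisfies
\begin{equation}\label{eq:op}
 e^{\lambda t}Q_t^T\to e^{u(2\lambda\theta-\Gamma(Y))}\phi\otimes\phi
 \quad\text{in operator norm, when }t/T\to u>0.
\end{equation}

Let $X$ be a Brownian motion. We claim that if
$w_i^T\to w_i$ uniformly on $[0,1]$, with $w_i$ continuous, and
$\theta_i^T\to\theta$, for $1\le i\le k$, then
\begin{multline}\label{eq:quenched}
 \frac1{\s(r)}\P\Big\{\Big\|X(t)+\frac{w_i^T(t/T)}T\Big\|
 \le1+\frac{\theta_i^T}T\ \text{ for all }t\le T,\ i\le k\Big\}\\
 \to\exp\Big(2\lambda\theta
 -\int_0^1\Gamma(\{w_1(u),\dots,w_k(u)\})\,du\Big).
\end{multline}
Suppose first that the $w_i^T=w_i$ are step functions instead, and
that $\theta_i^T=\theta$. Apply the Markov property at time one and
at the jumps, and then \eqref{eq:op} on each step. The two ends
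contribute $\phi(0)$ and $\int\phi$, so \eqref{eq:sigma} yields
\eqref{eq:quenched}. In general, approximate each $w_i$ within $\eta$
by a step function. For large $T$ the event lies between the
step-function events with parameters $\theta\pm2\eta$.
Letting $\eta\to0$ proves the claim.

Now take $X:=B(1,\cdot)$ and
$W(y,u):=T[B(1+yT^{-3},Tu)-B(1,Tu)]$. The latter is a Brownian sheet
independent of $X$. Suppose $s_i^T\to s_i$ in $[0,S]$. After
scaling, the event that $U^*_{r^6s_i^T}\le r+\theta r^3$ for all $i$
becomes the event in \eqref{eq:quenched}, with
\[
 w_i^T=W\big(T^3(e^{s_i^T/T^3}-1),\cdot\big)\to W(s_i,\cdot),\qquad
 \theta_i^T=\theta+O(T^{-2}).
\]
Condition on $W$. The ratio in \eqref{eq:quenched} is bounded, by
Anderson's inequality and \eqref{eq:shift}, so we may take
expectations. The limit is continuous in $(s_1,\dots,s_k)$, so the
convergence is uniform on $[0,S]^k$. Inclusion--exclusion ends the
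proof.
\end{proof}

We pass to general sets by a form of the double-sum method of
Pickands (1969).

\begin{proof}[Proof of Theorem~\ref{thm:cap}]
Write $\cc_r(G):=\P\{\min_{r^6G}U_s^*\le r\}/\s(r)$. We first prove
that for fixed $S$,
\begin{equation}\label{eq:loc}
 \Delta_r(S):=\sup\{|\cc_r(G)-\cc(G)|:\ G\subseteq[0,S]
 \text{ compact}\}\to0.
\end{equation}
Let $F$ consist of the largest point of each nonempty set
$G\cap[i\eta,(i+1)\eta]$. Lemmas~\ref{lem:markov}
and~\ref{lem:local}, with $\theta=\eta^{1/4}$, show that uniformly
in $G$,
\[
 \cc(F)-o(1)\le\cc_r(G)\le A_\eta\cc(F)+o(1),\qquad
 A_\eta:=e^{2\lambda\eta^{1/4}}/\s(\eta^{-1/4}).
\]
The same bounds, for finite sets between $F$ and $G$, yield
$\cc(F)\le\cc(G)\le A_\eta\cc(F)$. Now $A_\eta\to1$ as $\eta\to0$,
and $\cc(F)\le a(S+1)$ by Proposition~\ref{pr:rough}. This proves
\eqref{eq:loc}. It follows that $\cc$ is subadditive and
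translation-invariant, and that $\cc(G)\asymp\K_G(1)$. Hence $\hh$
exists and is positive and finite.

Next let $G\subseteq[0,Lr^{-6}]$ be compact. Let $E_i$ be the event
that $U^*_{r^6s}\le r$ for some $s\in G\cap[i,i+1]$. At most
$a\K_G(1)$ of these cells meet $G$. For $i<j$, apply
Lemma~\ref{lem:markov} to the $j$th cell, and then, with time
reversed, to the $i$th. Together with Proposition~\ref{pr:corr}
this gives
\[
 \P(E_i\cap E_j)\le a\P\big\{U^*_{ir^6}\vee U^*_{(j+1)r^6}\le r+r^3\big\}
 \le a\s(r)e^{-(j-i)^{1/3}/a}.
\]
For an integer $S$, there are $S$ ways to group the cells into
consecutive blocks of $S$, and at most $j-i$ of them separate cell
$i$ from cell $j$. Apply Bonferroni's inequalities to the blocks and
average over the groupings:
\[
 \Big|\cc_r(G)-\frac1S\sum_{j\in\mathbf Z}\cc_r(G\cap[j,j+S])\Big|
 \le a\K_G(1)\sum_{k\ge1}\frac kSe^{-k^{1/3}/a}
 \le\frac{a\K_G(1)}S.
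\]
Keep $G$ fixed and let $r\to0$ to see that $\cc$ obeys the same
inequality. The sum over $j$ has at most $aS\K_G(1)$ nonzero terms,
and so
\[
 |\cc_r(G)-\cc(G)|\le a\,\cc(G)\,[S^{-1}+\Delta_r(S)].
\]
Let $r\to0$ and then $S\to\infty$ to obtain the uniform asymptotics.
In particular, $r^6\cc_r([0,xr^{-6}])\to\hh x$ for every $x>0$. By
stationarity and Proposition~\ref{pr:rough}, the left side is at
most $a(1+x)$. Integration against $e^{-x}\,dx$ gives
\eqref{eq:capR}.
\end{proof}

\section{Proof of Theorem~\ref{thm:first} and
Corollary~\ref{cor:first}}

The probabilistic content of the theorem is a dichotomy for compact
sets.

\begin{proposition}\label{pr:dich}
Let $G\subset\R_+$ be compact and nonempty. If $\psi_H(G)<\infty$,
then $\min_GU_s^*(t)-H(t)\sqrt t\to\infty$ a.s. If
$\psi_H(G)=\infty$, then a.s.\ this difference is negative for
arbitrarily large $t$.
\end{proposition}

We deduce the theorem from it by a category argument, of the kind
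used for limsup random sets by Khoshnevisan, Peres, and Xiao (2000);
see also Khoshnevisan, Levin, and M\'endez-Hern\'andez (2006). To
reach analytic sets we use a theorem of S.~Solecki (1994): If an
analytic subset of a Polish space cannot be covered by countably many
members of a given family of closed sets, then it has a $G_\delta$
subset that cannot be so covered either.

\begin{proof}[Proof of Theorem~\ref{thm:first}]
Call a set \emph{small} if it has a covering as in the theorem. For
small $G$, apply Proposition~\ref{pr:dich} to each $G_n$.

Otherwise, $G$ contains a $G_\delta$ set $G'$ that is not small.
Delete from $G'$ all bounded rational open intervals $I$ such that
$G'\cap I$ is small. What remains is a nonempty $G_\delta$ set $G''$.
If a bounded rational open interval $I$ meets $G''$, then $G''\cap I$
is not small, and so $\psi_H(\overline{G''\cap I})=\infty$.
By Proposition~\ref{pr:dich}, the open set
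\[
 O_n:=\{s:\ U_s^*(t)<H(t)\sqrt t\text{ for some }t>n\}
\]
a.s.\ meets $\overline{G''\cap I}$, and hence $G''\cap I$. So a.s.\
every $O_n\cap G''$ is dense in the Polish space $G''$. Baire's
theorem provides $s\in G''\cap\bigcap_nO_n$, and then
$U_s\notin\LL(H)$.
\end{proof}

For a compact interval $J\subset(0,\infty)$ define
\[
 m(f;J):=\min_{t\in J}f^*(t)/\sqrt t.
\]

\begin{proof}[Proof of Proposition~\ref{pr:dich}: Convergence]
For $0<r\le1$,
\begin{equation}\label{eq:grid}
 m(f;[t,te^{r^2}])\le r\ \Longrightarrow\ f^*(t)\le(r+r^3)\sqrt t.
\end{equation}
At most $2r^{-2}$ such intervals cover $[t,et]$. Thus,
Proposition~\ref{pr:rough} and scaling give
\begin{equation}\label{eq:block}
 \P\Big\{\min_{s\in G}m(U_s;[t,et])\le r\Big\}\le a\Phi_G(r).
\end{equation}
If $r\le r'\le1$ then $\K_G(r^6)\le a(r'/r)^6\K_G(r'^6)$. Since
$r^{-8}e^{-\lambda/r^2}$ increases near $0$, we get
$\Phi_G(r)\le a\Phi_G(r')$. Consequently,
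\begin{equation}\label{eq:sum}
 \psi_H(G)<\infty\iff\sum_n\Phi_G(H(e^n))<\infty.
\end{equation}

Suppose $\psi_H(G)<\infty$, so that $H(t)\to0$. Let
$\tilde H(t):=1\wedge(H(t)+t^{-1/4})$. Where $H(t)\ge t^{-1/12}$ we
have $\tilde H\le H+H^3$, whence $\Phi_G(\tilde H)\le a\Phi_G(H)$.
Elsewhere $\Phi_G(\tilde H(t))\le a\exp(-t^{1/6}/a)$. Thus
$\psi_{\tilde H}(G)<\infty$. By \eqref{eq:block}, \eqref{eq:sum},
and the Borel--Cantelli lemma, a.s.\
$\min_GU_s^*(t)>H(t)\sqrt t+t^{1/4}$ for all large $t$.
\end{proof}

For divergence we need decorrelation in both parameters. Let
$A(s,t,r)$ denote the event $\{U_s^*(t)\le r\sqrt t\}$.

\begin{lemma}\label{lem:two}
Let $p$ be the probability of $A(s,t,r)\cap A(s',te^x,r')$.
\begin{enumerate}
\item If $x\ge1$, then
 $p\le a\s(r)\big[\s(r')+e^{-x-1/(ar'^2)}\big]$.
\item If $0\le x\le1$ and $r'=r$, then
 $p\le a\s(r)\exp\big(-[x+|s-s'|^{1/3}]/(ar^2)\big)$.
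\end{enumerate}
\end{lemma}

\begin{proof}
The increments of $U_{s'}$ after time $t$ are independent of the
sheet up to time $t$. By Anderson's inequality and \eqref{eq:shift},
\begin{equation}\label{eq:and}
 p\le a\s(r)\exp\big(-\lambda(1-e^{-x})/r'^2\big).
\end{equation}
Let $x\ge1$. If $e^x\ge r'^{-2}$, the exponential is at most
$a\s(r')$. If not, it is at most $e^{-x}r'^{-2}e^{-\lambda/(2r'^2)}$.
This proves (1).

In case (2), \eqref{eq:and} gives $p\le a\s(r)e^{-\lambda x/(2r^2)}$.
Also, our event implies that
$U_s^*(t)\vee U_{s'}^*(t)\le re^{x/2}\sqrt t$. So by
Proposition~\ref{pr:corr},
\[
 p\le a\s(r)\exp\big(\lambda x/r^2-|s-s'|^{1/3}/(ar^2)\big).
\]
Take the geometric mean of these two bounds, with weights $4/5$ and
$1/5$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:dich}: Divergence]
Let $r_n:=H(e^{n+1})$. By \eqref{eq:sum}, $\sum\Phi_G(r_n)$ diverges
along the even or along the odd integers. Keep only those $n$.
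Choose an $r_n^6$-separated set $F_n\subseteq G$ of largest
cardinality. The events of \emph{generation} $n$ are
\[
 A(s,e^{n+jr_n^2},r_n),\qquad s\in F_n,\quad0\le j<r_n^{-2}.
\]
There are at most $ar_n^{-8}$ of them, and the sum of their
probabilities is $\asymp\Phi_G(r_n)$. Up to a null set, each implies
that $U_s^*(t)<H(t)\sqrt t$ for the corresponding $(s,t)$.

Fix one such event $A$. By Lemma~\ref{lem:two}(2), the sum of
$\P(A\cap A')$ over all $A'$ of the same generation is at most
\[
 a\P(A)\sum_{j,k\ge0}e^{-(j+k^{1/3})/a}\le a\P(A).
\]
By Lemma~\ref{lem:two}(1), the sum over a generation $n'\ge n+2$ is
at most
\[
 a\P(A)\Big[\sum_{A'}\P(A')+e^{n-n'}r_{n'}^{-8}e^{-1/(ar_{n'}^2)}\Big]
 \le a\P(A)\Big[\sum_{A'}\P(A')+e^{n-n'}\Big].
\]
Hence the number $N_n$ of events that occur up to generation $n$
satisfies $\E N_n\to\infty$ and $\E N_n^2\le a(\E N_n)^2+a\E N_n$.
By the Paley--Zygmund inequality, infinitely many of the events occur
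with positive probability.

It remains to prove a zero-one law. Proposition~\ref{pr:rough},
scaling, and monotonicity show that $\min_GU_s^*(t)\to\infty$ a.s.
Permute finitely many of the i.i.d.\ fields
$\{U_s(n+u)-U_s(n)\}_{s\in G,u\in[0,1]}$. This changes $U_s(t)$ only
for bounded $t$. On the event that $\min_GU_s^*(t)\to\infty$, it
therefore leaves $\min_GU_s^*(t)$ unchanged for large $t$. The
Hewitt--Savage law completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:first}]
If countably many compact sets cover $\R_+$, then one of them
contains an interval. For a nondegenerate compact interval $J$, the
product $r^6\K_J(r^6)$ stays between positive constants on $(0,1]$.
Now apply Theorem~\ref{thm:first}.
\end{proof}

\section{Proof of Theorem~\ref{thm:second} and
Corollary~\ref{cor:second}}

Since $I_H$ appears in an exponent, estimates up to a constant factor
no longer suffice. We need the exact rate at which one path falls
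below the envelope.

\begin{proposition}\label{pr:rate}
As $r\to0$, uniformly for $t>0$ and $1\le\ell\le r^4/\s(r)$,
\[
 \mu\{m(f;[t,te^\ell])<r\}
 =\lambda\ell r^{-2}\s(r)\big(1+O(r^{1/5})\big).
\]
The same holds with $\le r$ in place of $<r$.
\end{proposition}

\begin{proof}
By scaling take $t=1$. Let $X$ be a Brownian motion, and put
\[
 T:=r^{-2},\quad\eta:=T^{-1/10},\quad u_j:=e^{j\eta/T},\quad
 R_j:=r\sqrt{u_j},\quad N:=\lfloor\ell T/\eta\rfloor.
\]
If $m(X;[1,e^\ell])\le r$, then one of the events
$E_j:=\{X^*(u_j)\le R_{j+1}\}$, $0\le j\le N$, occurs. By
\eqref{eq:sigma}, $\P(E_j)=\s(r)(1+\lambda\eta+O(\eta^2))$. Moreover,
$E_j\cap E_{j+1}$ contains $\{X^*(u_{j+1})\le R_{j+1}\}$, which has
probability $\s(r)$. Therefore
\[
 \P\Big(\bigcup_jE_j\Big)\le\P(E_N)+\sum_{j<N}\P(E_j\setminus E_{j+1})
 \le\lambda\ell T\s(r)(1+O(\eta)).
\]

For the lower bound, let $\tau_j$ be the exit time of $X$ from
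$R_jD$, and define
\[
 C_j:=\{T<\tau_j/R_j^2\le T+\eta-\eta^2\},\qquad0\le j\le N.
\]
This event implies $X^*(u_j)<r\sqrt{u_j}$. By \eqref{eq:sigma},
$\P(C_j)=\lambda\eta\s(r)(1+O(\eta))$. In view of Bonferroni's
inequality, it is enough to show that
\begin{equation}\label{eq:pairs}
 \sum_{k=1}^{N-j}\P(C_j\cap C_{j+k})=O(\eta^2\s(r)).
\end{equation}
On $C_j\cap C_{j+k}$ we have $\tau_{j+k}>(T+\eta)R_j^2$, and so
$\tau_{j+k}-\tau_j\ge\eta^2R_j^2$. Choose a linear functional of dual
norm one that equals $R_j$ at $X(\tau_j)$. Between $\tau_j$ and
$\tau_{j+k}$ its value along $X$ rises by at most $R_{j+k}-R_j$.
For $k\le T^{1/5}$ this is at most $aR_jk\eta/T$, so the strong
Markov property and the reflection principle give
$\P(C_{j+k}\,|\,C_j)\le ak/T$. These $k$ contribute
$O(T^{-3/5}\s(r))$ to \eqref{eq:pairs}. By Lemma~\ref{lem:two}, the
others contribute at most
\[
 a\s(r)\Big[\sum_{k>T^{1/5}}e^{-k\eta/a}+\frac T\eta e^{-T/a}
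 +N\s(r)\Big].
\]
Since $N\s(r)\le T^{-9/10}$, the bracket is $O(\eta^2)$.
\end{proof}

From now on assume \eqref{eq:hyp}. Let $H_0$ satisfy
$\lambda/H_0^2(t)=2\ln\ln t$ for large $t$. By
Corollary~\ref{cor:first}, $\LL(H_0)$ holds q.s. Also,
$\LL(H\vee H_0)=\LL(H)\cap\LL(H_0)$, and $I_{H\vee H_0}-I_H$ is
bounded. So we may replace $H$ by $H\vee H_0$, and assume that
$H^{-2}(t)\asymp\ln\ln t$ for large $t$.

We cut the path into independent pieces. For large $n$ define
\begin{gather*}
 t_n:=e^{n^2},\qquad J_n:=[t_ne^{\sqrt n},\,t_{n+1}-t_n],\qquad
 f_n(u):=f(t_n+u)-f(t_n),\\
 r_n^+:=H(t_n)+n^{-1/2},\qquad r_n^-:=H(t_{n+1})-n^{-1/2},\\
 Z_n^\pm:=\{f:\ m(f_n;J_n)<r_n^\pm\},\qquad\pi_n^\pm:=\mu(Z_n^\pm).
\end{gather*}
The set $Z_n^\pm$ is open, and depends only on the increments of $f$
in $[t_n,t_{n+1}]$. The logarithmic length of $J_n$ is
$\ell_n=2n+O(\sqrt n)$. We have $(r_n^\pm)^{-2}\asymp\ln n$ and
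$\s(r_n^\pm)\le a(n\ln n)^{-2}$.

Let $\rho(v):=\kappa\lambda H^{-2}(e^v)\exp(-\lambda/H^2(e^v))$, so
that $I_H(t)=\int_0^{\ln t}\rho$. For large $v$, this function is
nonincreasing and at most $a/(v\ln v)$. By
Proposition~\ref{pr:rate}, up to factors $1+O((\ln n)^{-1/10})$,
\[
 \pi_n^+\ \text{ equals }\ (2n+1)\rho(n^2),\qquad
 \pi_n^-\ \text{ equals }\ (2n+1)\rho((n+1)^2).
\]
In particular, $\pi_n^\pm\le a/(n\ln n)$, and the errors are summable.
The two displayed expressions enclose $\int_{n^2}^{(n+1)^2}\rho$.
Their difference is summable, by summation by parts, because
$\sum\rho(n^2)<\infty$. Thus $\sum_{n\le N}\pi_n^\pm=I_H(t_N)+O(1)$.
Multiplying $\ln\ln t$ by a constant changes $I_H(t)$ by $O(1)$.
So, for fixed $c>0$ and fixed large $n_0$,
\begin{equation}\label{eq:kernel}
 \exp\Big(\sum_{n\ge n_0:\ \ln n\le c\delta^{-1/3}}\pi_n^\pm\Big)
 \asymp k_H(\delta)\qquad(0\le\delta\le1).
\end{equation}
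Here and below, constants may depend on $c$ and $n_0$.

\begin{lemma}\label{lem:reduce}
Almost surely, the following hold for all $s\ge0$. If
$U_s\in Z_n^-$ for infinitely many $n$, then
$U_s^*(t)<H(t)\sqrt t$ for arbitrarily large $t$. If
$U_s\in Z_n^+$ for only finitely many $n$, then $U_s\in\LL(H)$.
\end{lemma}

\begin{proof}
Fix $L$. Almost surely, for all large $n$, every $f=U_s$ with
$s\in[0,L]$ satisfies
\[
 f^*(t_n)\le n^2\sqrt{t_n},\qquad
 m\big(f;[t_n,t_n+t_ne^{\sqrt n}]\big)>r_n^+.
\]
Indeed, the first requirement fails with probability $O(n^{-2})$ by
Markov's inequality, and the second with probability
$O(n^{-3/2}\ln^4n)$ by \eqref{eq:block}.
If $u\in J_n$ and $t=t_n+u$, then
\[
 |f^*(t)-f_n^*(u)|\le f^*(t_n)=o(n^{-1/2})\sqrt t,\qquad
 \sqrt{u/t}=1-o(n^{-1/2}).
\]
So, for large $n$, $f\in Z_n^-$ implies $f^*(t)<H(t)\sqrt t$ for some
$t\in[t_n,t_{n+1}]$. Similarly, $f\notin Z_n^+$ implies
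$f^*(t)-H(t)\sqrt t\ge\frac12\sqrt{t/n}$ on all of $[t_n,t_{n+1}]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}: Existence]
We prove (2). With Lebesgue measure on $[0,1]$ as $\nu$, it also
gives the ``only if'' in (1). After restricting $\nu$, we may assume
that $G$ is compact and has diameter at most one. Drop the
superscript $+$, and take $n_0$ so large that $\pi_n\le\frac12$ for
$n\ge n_0$.

For $s,s'\in G$ let $\delta:=|s-s'|$ and
$\pi_n(\delta):=\P\{U_s\in Z_n,\,U_{s'}\in Z_n\}$. Cover $J_n$ by
$O(\ell_nr_n^{-2})$ intervals as in \eqref{eq:grid}, and sum
Lemma~\ref{lem:two} over pairs of left endpoints. Since
$\ell_nr_n^{-2}\s(r_n)\asymp\pi_n$, the result is
\begin{align*}
 \pi_n(\delta)&\le a\pi_n\Big[e^{-\delta^{1/3}/(ar_n^2)}
 +r_n^{-2}e^{-1/(ar_n^2)}+\pi_n\Big]\\
 &\le\frac a{n\ln n}\Big[e^{-\delta^{1/3}(\ln n)/a}+\frac1{\ln n}\Big].
\end{align*}
The sum of this bound over $\ln n>\delta^{-1/3}$ is bounded uniformly
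in $\delta$. For the other $n$ use $\pi_n(\delta)\le\pi_n$. Since
$\sum\pi_n^2<\infty$, \eqref{eq:kernel} shows that for all $N$,
\[
 \prod_{n=n_0}^N\frac{1-2\pi_n+\pi_n(\delta)}{(1-\pi_n)^2}
 \le\exp\sum_{n\ge n_0}\big(\pi_n(\delta)+a\pi_n^2\big)
 \le ak_H(\delta).
\]
Consider the decreasing compact sets
$G_N:=\{s\in G:U_s\notin Z_n\text{ for }n_0\le n\le N\}$.
By independence and the last display,
\[
 \E[\nu(G_N)^2]\le a\,(\E\,\nu(G_N))^2
 \iint k_H(|s-s'|)\,\nu(ds)\,\nu(ds').
\]
So $\P\{G_N\ne\varnothing\}$ is bounded away from zero, and
$\bigcap_NG_N$ is nonempty with positive probability. The existence
of $s\in G$ with $U_s$ in only finitely many $Z_n$ is a tail event
of the independent pieces. It therefore has probability one, and
Lemma~\ref{lem:reduce} applies.
\end{proof}

For the converse, fix a large $n_0$ and define the closed set
\[
 \Lambda:=\{f:\ f\notin Z_n^-\text{ for all }n\ge n_0\}.
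\]
By Lemma~\ref{lem:reduce}, it suffices to show that every such
$\Lambda$ has zero capacity. The difficulty is that $U$ may enter
$\Lambda$ at a path near the boundaries of many of the $Z_n^-$.
We compensate by giving extra weight to such paths.

\begin{lemma}\label{lem:test}
For every $\delta\in(0,1]$ there is a bounded, lower semicontinuous
function $g_\delta\ge0$ on Wiener space such that
\[
 P_sg_\delta\ge1\ \text{ on $\Lambda$ for all }s\in[0,\delta],
 \qquad\int g_\delta^2\,d\mu\le\frac a{k_H(\delta)}.
\]
\end{lemma}

\begin{proof}
Consider the $n\ge n_0$ with $\ln n\le c\delta^{-1/3}$. Fix one of
them, and write $r:=r_n^-$ and $y:=\sqrt\delta/r^3$. We choose the
constant $c$ so small that $y\le1/(4\lambda)$ always. Split $J_n$
into intervals $J_{n,i}$ of logarithmic length between $1$ and $2$.
Put $m_i(f):=m(f_n;J_{n,i})$, and define
\[
 h_n:=\mathbf 1_{\{\min_im_i>r\}}
 +A\min\Big(1,\sum_ie^{-|m_i-r|/\sqrt\delta}\Big),
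\]
with a constant $A$ to be chosen. Let $g_\delta$ be the product of
the $h_n$.

Fix $f\in\Lambda$ and $s\le\delta$, and let
$\tilde f:=e^{-s/2}f+\sqrt{1-e^{-s}}\,V$ as in \eqref{eq:mehler}.
Put $x_i:=e^{-s/2}m_i(f)-r$ and $w_i:=e^{-|x_i|/\sqrt\delta}$.
Since $m_i(f)\ge r$, we have $x_i\ge-\sqrt\delta$. By the triangle
inequality,
\[
 |m_i(\tilde f)-r-x_i|\le\sqrt\delta\,\xi_i,\qquad
 \xi_i:=eV_n^*(u_i)/\sqrt{u_i},
\]
where $u_i$ is the right endpoint of $J_{n,i}$. Each $\xi_i$ has the
law of $\xi:=eV^*$, which has Gaussian tails. Markov's inequality
gives $\P\{m_i(\tilde f)\le r\}\le e^2\E[e^\xi]w_i$, and hence
\[
 \P\Big\{\min_im_i(\tilde f)\le r\Big\}
 \le e^2\E[e^\xi]\min\Big(1,\sum_iw_i\Big).
\]
On the other hand, $\min(1,wz)\ge z\min(1,w)$ for $z\in[0,1]$.
Take $w=\sum w_i$ and $z=\sum w_ie^{-\xi_i}/w$ to get
\[
 \E\min\Big(1,\sum_ie^{-|m_i(\tilde f)-r|/\sqrt\delta}\Big)
 \ge\E[e^{-\xi}]\min\Big(1,\sum_iw_i\Big).
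\]
Thus $A:=e^2\E[e^\xi]/\E[e^{-\xi}]$ ensures that
$\E h_n(\tilde f)\ge1$. The variables $h_n(\tilde f)$ are
independent, so $P_sg_\delta(f)\ge1$.

We turn to the norm of $g_\delta$. For all $\theta\ge0$,
\[
 \mu\{|m_i-r|\le\theta r^3\}
 \le ar^{-2}\s(r)\,(\theta+r^{1/5})\,e^{2\lambda\theta}.
\]
For $\theta\le1$, this follows from Proposition~\ref{pr:rate} at the
radii $r\pm\theta r^3$. For $\theta>1$, it follows from
\eqref{eq:shift} and the bound
$\mu\{m_i\le r'\}\le ar^{-2}\s(r')$ for $r'\ge r$. That bound is
a case of \eqref{eq:block} when $r'\le1$, and is trivial otherwise.
Since $2\lambda y\le\frac12$,
\[
 \int e^{-|m_i-r|/\sqrt\delta}\,d\mu
 =\int_0^\infty e^{-z}\mu\{|m_i-r|\le zyr^3\}\,dz
 \le ar^{-2}\s(r)(y+r^{1/5}).
\]
There are at most $\ell_n$ values of $i$. Consequently,
\begin{align*}
 \int h_n^2\,d\mu&\le1-\pi_n^-+a\pi_n^-(y+r^{1/5})\\
 &\le\exp\Big(-\pi_n^-+\frac{a\sqrt{\delta\ln n}}n
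 +\frac a{n(\ln n)^{11/10}}\Big).
\end{align*}
The last two terms have bounded sums over
$\ln n\le c\delta^{-1/3}$. Independence and \eqref{eq:kernel}
complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}: Nonexistence]
Let $\tau$ be the first $s\ge0$ with $U_s\in\Lambda$. By the strong
Markov property and Lemma~\ref{lem:test},
\[
 \P\{\tau\le\delta\}\le\E[g_\delta(U_\delta);\tau\le\delta]
 \le\|g_\delta\|_2\,\P\{\tau\le\delta\}^{1/2}.
\]
So $U$ visits $\Lambda$ during a given interval of length $\delta$
with probability at most $a/k_H(\delta)$. Summing over a cover of
$G$ proves (3).

It remains to prove the ``if'' in (1). Let $-\mathscr A$ generate
$P_s$ on $L^2(\mu)$, and put
$\mathscr E_1(u):=\|(1+\mathscr A)^{1/2}u\|_2^2$. We use the
variational description of capacity (Fukushima, 1984): For open $O$,
\[
 \C_{\R_+}(O)=\inf\{\mathscr E_1(u):\ u\ge1\
 \mu\text{-a.e.\ on }O\}.
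\]
Let $\delta_j:=2^{-j}$ and $S_N:=\sum_{j=1}^N\delta_jk_H(\delta_j)$.
If $\int_0^1k_H=\infty$, then $S_N\to\infty$. Define
\[
 u:=\sum_{j=1}^Nc_jP_{\delta_j}g_{\delta_j},\qquad
 c_j:=\delta_jk_H(\delta_j)/S_N.
\]
This function is lower semicontinuous, by \eqref{eq:mehler} and
Fatou's lemma, and it is at least one on $\Lambda$. Hence
$\C_{\R_+}(\Lambda)\le\C_{\R_+}\{u>\frac12\}\le4\mathscr E_1(u)$.
For $x\ge0$ and any numbers $z_j$,
\[
 (1+x)\Big|\sum_jc_je^{-x\delta_j}z_j\Big|^2
 \le\Big[(1+x)\sum_j\delta_je^{-2x\delta_j}\Big]
 \sum_j\frac{c_j^2|z_j|^2}{\delta_j},
\]
and the bracket is bounded in $x$ and $N$. Use this in a spectral
representation where $\mathscr A$ acts as multiplication by $x$:
\[
 \mathscr E_1(u)\le a\sum_{j=1}^N\frac{c_j^2\|g_{\delta_j}\|_2^2}{\delta_j}
 \le a\sum_{j=1}^N\frac{c_j^2}{\delta_jk_H(\delta_j)}=\frac a{S_N}.
\]
Therefore $\C_{\R_+}(\Lambda)=0$.
\end{proof}

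\begin{proof}[Proof of Corollary~\ref{cor:second}]
For $H=H_\beta$ we have
\[
 \rho(v)=\frac{\kappa\beta}{v\ln v}
 +O\Big(\frac{\ln\ln v}{v\ln^2v}\Big).
\]
Thus $I_H(t)=\kappa\beta\ln\ln\ln t+O(1)$, and
$k_H(\delta)\asymp\delta^{-\kappa\beta/3}$ on $(0,1]$. Part (1) of
Theorem~\ref{thm:second} gives the quasi-sure assertion. Part (2) and
Frostman's lemma give the first implication. Part (3) gives the
second, and with $G=\{0\}$ also the almost-sure assertion.
Lemma~\ref{lem:reduce} supplies the strict inequality stated in the
Abstract.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A} Anderson, T. W. (1955). The integral of a symmetric
unimodal function over a symmetric convex set and some probability
inequalities. \emph{Proc. Amer. Math. Soc.} \textbf{6}, 170--176.

\bibitem{BL} Brascamp, H. J. and Lieb, E. H. (1976). On extensions of
the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including
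inequalities for log concave functions, and with an application to
the diffusion equation. \emph{J. Funct. Anal.} \textbf{22}, 366--389.

\bibitem{Ch} Chung, K. L. (1948). On the maximum partial sums of
sequences of independent random variables.
\emph{Trans. Amer. Math. Soc.} \textbf{64}, 205--233.

\bibitem{F} Fukushima, M. (1984). Basic properties of Brownian motion
and a capacity on the Wiener space. \emph{J. Math. Soc. Japan}
\textbf{36}, 161--176.

\bibitem{Ka} Kahane, J.-P. (1990). Recouvrements al\'eatoires et
th\'eorie du potentiel. \emph{Colloq. Math.} \textbf{60/61}, 387--411.

\bibitem{KLM06} Khoshnevisan, D., Levin, D. A., and
M\'endez-Hern\'andez, P. J. (2006). Exceptional times and invariance
for dynamical random walks. \emph{Probab. Theory Related Fields}
\textbf{134}, 383--416.

\bibitem{KLM} Khoshnevisan, D., Levin, D. A., and
M\'endez-Hern\'andez, P. J. (2008). Capacities in Wiener space,
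quasi-sure lower functions, and Kolmogorov's $\e$-entropy.
\emph{Stochastic Process. Appl.} \textbf{118}, 1723--1737;
arXiv:math/0410236.

\bibitem{KPX} Khoshnevisan, D., Peres, Y., and Xiao, Y. (2000).
Limsup random fractals. \emph{Electron. J. Probab.} \textbf{5}.

\bibitem{KS} Khoshnevisan, D. and Shi, Z. (1998). Gaussian measure of
a small ball and capacity in Wiener space. In \emph{Asymptotic Methods
in Probability and Statistics}, North-Holland, 453--465.

\bibitem{LS} Lifshits, M. A. and Shi, Z. (2003). Lower functions of
empirical processes and Brownian sheets.
\emph{Teor. Veroyatnost. i Primenen.} \textbf{48}, 321--339.

\bibitem{M} Mountford, T. S. (1992). Quasi-everywhere upper functions.
In \emph{S\'em. de Probab. XXVI}, Lecture Notes in Math.
\textbf{1526}, 95--106.

\bibitem{Pi} Pickands, J., III (1969). Upcrossing probabilities for
stationary Gaussian processes. \emph{Trans. Amer. Math. Soc.}
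\textbf{145}, 51--73.

\bibitem{Sh} Shepp, L. A. (1972). Covering the circle with random
arcs. \emph{Israel J. Math.} \textbf{11}, 328--345.

\bibitem{So} Solecki, S. (1994). Covering analytic sets by families
of closed sets. \emph{J. Symbolic Logic} \textbf{59}, 1022--1031.
\end{thebibliography}
\end{document}
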